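\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Semidefinite product theorems via Cauchy--Schwarz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Mittal proved a product theorem for bipartite semidefinite programs with non-negativity
constraints. It accounts for the direct product theorem for discrepancy and for a parallel
repetition result of Feige and Lov\'asz. Their proof constructs a dual solution to the product
program by changing signs, forming two tensor products, and averaging away the cross terms.

We show that the theorem is one application of the Cauchy--Schwarz inequality. The equality
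constraints fix the length of a certain vector, and the objective is at most the inner product of
this vector with a rearrangement of itself. The dual of the product program is not used. A
variant of the argument shows that only one of the two factors needs to satisfy strong duality,
and an example shows that this hypothesis cannot be dropped for both.
\end{abstract}

\section{Introduction}
Many questions in complexity theory ask whether independent tasks become easier when they are
done together. A standard way to rule this out is to bound the quantity of interest by a
semidefinite program whose value multiplies under tensor product. Here are three examples.

\paragraph{Shannon Capacity}
Lov\'asz \cite{Lov79} bounded the independence number of a graph by the theta function. Since
this function is multiplicative, it bounds the Shannon capacity as well.

\paragraph{Discrepancy}
Lee, Shraibman, and \v{S}palek \cite{LSS08} derived a direct product theorem for discrepancy in
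communication complexity from the multiplicativity of the quantity $\gamma_2^\infty$.

\paragraph{Parallel Repetition}
Feige and Lov\'asz \cite{FL92} found a multiplicative relaxation of the value of a two-prover game.
Cleve, Slofstra, Unger, and Upadhyay \cite{CSUU08} and Kempe, Regev, and Toner \cite{KRT10} used
related programs for XOR games and unique games with entangled provers.

\medskip
The programs in the last two examples are bipartite: their indices fall on two sides, and the
objective only connects opposite sides. Mittal and Szegedy \cite{MS07} proved a general product
rule for bipartite programs with equality constraints. Lee and Mittal \cite{LM08} extended it to
allow non-negativity constraints, and their theorem is the subject of this note.

The simplest proof of it that we know of is the original one, whose central step already appears
in \cite{CSUU08}. It starts from dual solutions of the two factors, which give matrix inequalities
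$D_1-K_1\succeq 0$ and $D_2-K_2\succeq 0$, and has three stages. First, a sign change argument
proves the companion inequalities $D_r+K_r\succeq 0$. Second, the products
$(D_1-K_1)\otimes(D_2+K_2)$ and $(D_1+K_1)\otimes(D_2-K_2)$ are averaged so that their cross terms
cancel. Third, the result is expanded and regrouped into a dual solution of the product program,
to which weak duality is applied.

That proof is not long, but none of its intermediate objects is needed. We take a primal solution
of the product program, define four vectors, and bound its value in one line. There are no
companion inequalities to prove, no cross terms to cancel, and no dual solution to assemble. All
we use about positive semidefinite matrices is that they are Gram matrices.

Several ingredients are borrowed. The matrices $D_r,K_r$, the plan of comparing $K_1\otimes K_2$
with $D_1\otimes D_2$, and the role of the non-negativity constraints are as in \cite{LM08}. Adding
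up tensor products of Gram vectors and applying Cauchy--Schwarz is a technique from Lov\'asz's
work on the theta function \cite{Lov79}. Our grouping of indices by sides is related to the
passage to a submatrix of the tensor product in \cite{KRT10}. What we contribute is the
observation that, with this grouping, Cauchy--Schwarz replaces the three stages above.

\section{Preliminaries}
We keep the notation of \cite{LM08}. All matrices are real, $A\bullet X=\sum_{i,j}A[i,j]X[i,j]$, and
inequalities between vectors are entrywise. For a list of matrices $\A=(A_1,\ldots,A_m)$, we write
$\A\bullet X$ for the vector with entries $A_h\bullet X$, and $y^T\A$ for the matrix
$\sum_h y[h]A_h$. Tensor products are indexed by $(A\otimes B)[ik,jl]=A[i,j]B[k,l]$, and
$\A_1\otimes\A_2$ is the list of all tensor products of a member of $\A_1$ with a member of $\A_2$.
The standard basis vectors are $e_i$, and $E_{ij}=e_ie_j^T$.

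We write $X\succeq 0$ if $X$ is symmetric and positive semidefinite. This holds exactly when $X$ has
{\em Gram vectors}, that is, vectors $x_i$ with $X[i,j]=\ip{x_i}{x_j}$. Recall also that
$\ip{p\otimes q}{p'\otimes q'}=\ip{p}{p'}\ip{q}{q'}$.

Suppose the indices of a square matrix $M$ are divided into two {\em sides}, numbered $0$ and $1$.
The side opposite to $a$ is $\bar a=1-a$. Then $M$ is {\em block diagonal} if $M[i,j]=0$ whenever
$i,j$ are on opposite sides, and {\em block anti-diagonal} if $M[i,j]=0$ whenever they are on the
same side. An example of the latter is the {\em bipartite version} of a rectangular matrix $C$,
\[
\widehat C=\begin{bmatrix}0&C\\ C^T&0\end{bmatrix}.
\]

\section{Product rule from Cauchy--Schwarz}
A program $\pi=(J,\A,b,\B)$ has primal and dual values
\begin{align*}
\alpha(\pi)&=\sup\{\,J\bullet X \;:\; \A\bullet X=b,\ \ \B\bullet X\ge 0,\ \ X\succeq 0\,\},\\
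\alpha^*(\pi)&=\inf\{\,y^Tb \;:\; y^T\A-(z^T\B+J)\succeq 0,\ \ z\ge 0\,\}.
\end{align*}
{\em Strong duality} means that these are the same real number. We do not require the optima to be
attained, or the individual matrices of the program to be symmetric. The product of two programs is
\[
\pi_1\times\pi_2=(J_1\otimes J_2,\ \A_1\otimes\A_2,\ b_1\otimes b_2,\ \B_1\otimes\B_2).
\]
Feasible solutions of the factors can be tensored, and their values then multiply. The content of
a product theorem is therefore the upper bound.

\begin{theorem}[Lee and Mittal \cite{LM08}]
\label{main}
For $r=1,2$, let $\pi_r=(J_r,\A_r,b_r,\B_r)$ satisfy strong duality and the following conditions:
\begin{enumerate}
\item The indices of $\pi_r$ can be divided into two sides so that the members of $\A_r$ are block
diagonal, while $J_r$ and the members of $\B_r$ are block anti-diagonal.
\item $J_r=u_r^T\B_r$ for some vector $u_r\ge 0$.
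\end{enumerate}
Then $\alpha(\pi_1\times\pi_2)\le\alpha(\pi_1)\alpha(\pi_2)$.
\end{theorem}

\begin{proof}
Let $X$ be feasible for $\pi_1\times\pi_2$, and let $(y_r,z_r)$ be dual feasible for $\pi_r$. Put
$D_r=y_r^T\A_r$ and $K_r=(u_r+z_r)^T\B_r$, so that $D_r-K_r\succeq 0$. Take Gram vectors $p_i$ for
$D_1-K_1$, $q_k$ for $D_2-K_2$, and $x_{ik}$ for $X$. For $a,c\in\{0,1\}$ define
\[
v_{ac}=\sum_{i\text{ on side }a}\ \ \sum_{k\text{ on side }c} p_i\otimes q_k\otimes x_{ik}.
\]
The summands indexed by $ik$ and $jl$ have inner product
$(D_1-K_1)[i,j]\,(D_2-K_2)[k,l]\,X[ik,jl]$. By condition~1, the entries of $D_r-K_r$ within the
sides form $D_r$, and those between the sides form $-K_r$. This gives the two equalities in
\begin{equation}
\label{cs}
(K_1\otimes K_2)\bullet X=\sum_{a,c}\ip{v_{ac}}{v_{\bar a\bar c}}
\ \le\ \sum_{a,c}\ip{v_{ac}}{v_{ac}}=(D_1\otimes D_2)\bullet X,
\end{equation}
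and the inequality is Cauchy--Schwarz for $(v_{00},v_{01},v_{10},v_{11})$ and
$(v_{11},v_{10},v_{01},v_{00})$.

The left side of (\ref{cs}) is at least $(J_1\otimes J_2)\bullet X$, because
$(\B_1\otimes\B_2)\bullet X\ge 0$ and $(u_1+z_1)\otimes(u_2+z_2)\ge u_1\otimes u_2$. The right side
is $(y_1^Tb_1)(y_2^Tb_2)$, because $(\A_1\otimes\A_2)\bullet X=b_1\otimes b_2$. By strong duality we
can let $y_r^Tb_r$ tend to $\alpha(\pi_r)$, and the theorem follows.
\end{proof}

Nothing in the rest of the note is needed for Theorem~\ref{main}. We first show that the method
gives a little more. Tensoring two dual solutions leads to the bound
$\alpha^*(\pi_1)\alpha^*(\pi_2)$, and so calls for strong duality in both factors. If we leave the
vectors $p_i$ out of our construction, what remains is a primal solution of $\pi_1$, and the dual
of $\pi_1$ is no longer needed. Turning a solution of a product into a solution of one factor is
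also how Dinur and Steurer \cite{DS14} prove multiplicativity of their relaxation for projection
games.

\begin{theorem}
\label{onesided}
Theorem~\ref{main} remains true if strong duality is assumed only for $\pi_2$, provided that
$\alpha(\pi_1)$ is finite.
\end{theorem}

\begin{proof}
Take $X,y_2,z_2,D_2,K_2,q_k,x_{ik}$ as before and put $t=y_2^Tb_2$. The blocks of $D_2$ are principal
submatrices of $D_2-K_2$, so $D_2\succeq 0$. Hence $t=D_2\bullet X_2\ge 0$, where $X_2$ is any
feasible solution of $\pi_2$.

Let $w_{ic}=\sum_{k\text{ on side }c}q_k\otimes x_{ik}$. Assign to an index $i$ of $\pi_1$ the vector
$(w_{i0},w_{i1})$ if $i$ is on side $0$, and $-(w_{i1},w_{i0})$ if $i$ is on side $1$. The Gram
matrix $Y\succeq 0$ of these vectors is
\[
Y[i,j]=\begin{cases}
\sum_{k,l}D_2[k,l]\,X[ik,jl]&\text{if $i,j$ are on the same side,}\\[2pt]
\sum_{k,l}K_2[k,l]\,X[ik,jl]&\text{otherwise.}
\end{cases}
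\]
Condition~1 and the constraints on $X$ now give
\[
\A_1\bullet Y=(\A_1\otimes D_2)\bullet X=t\,b_1,\qquad
\B_1\bullet Y=(\B_1\otimes K_2)\bullet X\ge(\B_1\otimes J_2)\bullet X\ge 0.
\]
Multiplying the second of these by $u_1^T$ shows $J_1\bullet Y\ge(J_1\otimes J_2)\bullet X$. If $X_1$
is feasible for $\pi_1$, then so is $(Y+\varepsilon X_1)/(t+\varepsilon)$ for every
$\varepsilon>0$. Thus $J_1\bullet(Y+\varepsilon X_1)\le(t+\varepsilon)\alpha(\pi_1)$. Let
$\varepsilon\to 0$ to get $(J_1\otimes J_2)\bullet X\le t\,\alpha(\pi_1)$, and then let
$t\to\alpha(\pi_2)$.
\end{proof}

One might hope to go further and remove duality from the proof altogether. This is impossible.
Take the sides $\{1,2,3\}$ and $\{4\}$, let $J=E_{24}+E_{42}$ and $P=E_{13}+E_{31}+E_{22}+E_{44}$,
and consider
\[
\alpha(\pi)=\sup\{\,J\bullet X\;:\;E_{11}\bullet X=0,\ \ P\bullet X=1,\ \ J\bullet X\ge 0,\ \
X\succeq 0\,\}.
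\]
Conditions 1 and 2 hold. Since $X[1,1]=0$ forces $X[1,3]=0$, we have $X[2,2]+X[4,4]=1$, and so
$\alpha(\pi)=1$. Now for any real $\lambda$ let
\[
x=\lambda\,(e_2\otimes e_2+e_4\otimes e_4)+e_1\otimes e_3+(\tfrac12-\lambda^2)\,e_3\otimes e_1.
\]
The quadratic forms of $E_{11}\otimes E_{11}$, $E_{11}\otimes P$, and $P\otimes E_{11}$ vanish at $x$,
while $x^T(P\otimes P)x=1$ and $x^T(J\otimes J)x=2\lambda^2$. Thus $xx^T$ is feasible for
$\pi\times\pi$, and $\alpha(\pi\times\pi)=\infty$.

\section{Applications}
We revisit the two programs that motivated \cite{LM08}. The results here are known, and our purpose
is to show how the four vectors apply. In both cases the program of a product instance uses only
those indices $ik$ for which $i$ and $k$ have the same side number. We {\em pad} its solutions with
zero rows and columns at the other indices.

Both programs are feasible and have symmetric objectives. Their constraint lists are closed under
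transposition, so the symmetry required in the dual costs nothing. In both, the identity matrix is
a non-negative combination of the members of $\A$. The duals are therefore strictly feasible, and
strong duality holds by Slater's theorem \cite[Section~5.9]{BV04}.

\subsection{Discrepancy}
For a sign matrix $M$, the quantity $\gamma_2^\infty(M)$ is the value of the following program
$\pi_M$:
\begin{align*}
\text{maximize}\quad&\widehat M\bullet X\\
\text{subject to}\quad&I\bullet X=1,\qquad X\succeq 0,\\
&E_{ij}\bullet X=0\quad\text{for $i\ne j$ on the same side,}\\
&(\widehat M[i,j]\,E_{ij})\bullet X\ge 0\quad\text{for $i,j$ on opposite sides.}
\end{align*}
Condition~1 is visible, and condition~2 holds because the matrices in the last line add up to
$\widehat M$. A padded solution of $\pi_{M_1\otimes M_2}$ is feasible for $\pi_{M_1}\times\pi_{M_2}$
and has the same value. Theorem~\ref{main} therefore gives
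$\gamma_2^\infty(M_1\otimes M_2)\le\gamma_2^\infty(M_1)\gamma_2^\infty(M_2)$, as in \cite{LSS08}.

\subsection{Feige--Lov\'asz}
A two-prover game $G$ is described by a non-negative matrix $C$, with a row for each
question--answer pair of the first prover and a column for each such pair of the second. An entry
is the probability of the two questions if the answers are accepted, and zero otherwise. The game
$G_1\times G_2$ has matrix $C_1\otimes C_2$.

The relaxation $\bar\sigma(G)$ of \cite{FL92} maximizes $J\bullet X$, where $J=\frac12\widehat C$, over
$X\succeq 0$ subject to two kinds of constraints. Entries of $X$ between the sides are non-negative.
For any two questions to the same prover, possibly equal, the absolute values of the entries in
the corresponding block of $X$ sum to at most $1$. Following \cite{LM08}, we write the second kind as
linear inequalities $A\bullet X\le 1$, one for each pattern of signs. The dual then has the extra
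requirement $y\ge 0$. Conditions 1 and 2 hold, and the derivation of (\ref{cs}) is unchanged.

Let $X$ be a padded optimal solution for $G_1\times G_2$, and form the vectors $v_{ac}$ from dual
solutions for $G_1$ and $G_2$. Padding makes $v_{01}=v_{10}=0$. Let $t_{ra}$ be the sum of the entries
of $y_r$ that belong to constraints on side $a$. A tensor product of sign patterns is a sign
pattern, so $\|v_{aa}\|^2\le t_{1a}t_{2a}$. As $X$ satisfies the products of the non-negativity
constraints, we get
\begin{align*}
\bar\sigma(G_1\times G_2)&=2(J_1\otimes J_2)\bullet X\le 2(K_1\otimes K_2)\bullet X
=4\ip{v_{00}}{v_{11}}\\
&\le 4\sqrt{t_{10}t_{20}t_{11}t_{21}}\le(t_{10}+t_{11})(t_{20}+t_{21}).
\end{align*}
The two factors on the right are the dual objective values, so
$\bar\sigma(G_1\times G_2)\le\bar\sigma(G_1)\bar\sigma(G_2)$.

\section{Conclusion}
The product theorem of Lee and Mittal comes down to the fact that the inner product of a vector
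with a rearrangement of itself is at most its squared length. Each hypothesis has one job.
Bipartiteness identifies the two sides of (\ref{cs}), the non-negativity of $u_r$ compares the left
side with the objective, and strong duality evaluates the right side.

Lee and Mittal show by example that condition~2 cannot simply be deleted, and ask how far it can be
weakened. They also ask for a product rule with non-negativity constraints when the objectives are
positive semidefinite. We have not addressed either question. The construction in
Theorem~\ref{onesided} treats the two factors differently, and it may help in looking for product
rules that place different conditions on them.

\end{document}
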